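# The chaos–integrability transition in the double-scaled SYK model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study sums of double-scaled SYK Hamiltonians in the semiclassical limit, where the partition function is a sum over coloured chord diagrams with a small penalty for each crossing. We prove a variational formula for the free energy and show that, for two colours, all maximizers are rotation invariant. For the interpolation between a chaotic and an integrable Hamiltonian, we prove a prediction of Berkooz, Brukner, Jia and Mamroud: a line of first-order transitions runs from zero temperature to a critical point at positive temperature. At low temperature, this line is the only singularity of the free energy. For two chaotic Hamiltonians with the same self-crossing penalty, the ground state energy has a kink exactly when the mutual penalty is larger by a factor of more than $9/7$.

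## 1. Introduction

The Sachdev–Ye–Kitaev (SYK) model is a system of $M$ Majorana fermions with random $p$-body interactions, and a standard example of many-body quantum chaos; see [17]. When $M$ and $p$ grow with $\lambda=2p^2/M$ fixed, its moments become sums over chord diagrams in which each crossing has weight $e^{-\lambda}$; see [4, 9], and [5] for a survey. If the interactions are restricted to a commuting family, the model is integrable and crossings are free.

Berkooz, Brukner, Jia and Mamroud [2, 3] considered the interpolation
$$H=\sqrt{1-\kappa^2}\,H_{\mathrm{chaotic}}+\kappa\,H_{\mathrm{integrable}},\qquad \kappa\in[0,1].$$
They derived a path integral for $\lambda\to0$, assumed that its dominant saddle point is invariant under time translations, and solved the resulting equations numerically and perturbatively. This led them to predict that a chaotic and a quasi-integrable phase are separated by a first-order line, which ends in a presumably continuous transition at positive temperature.

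In this article, we prove this prediction starting from the sum over diagrams. We also determine which other pairs of crossing rules produce a first-order transition, with sharp answers in two families.

### 1.1. Model and results

Fix $k\in\mathbb N$ and a symmetric $k\times k$ matrix $A=(a_{cd})$ with non-negative entries. A **coloured chord diagram** of size $n$ is a perfect matching of $\{1,\dots,2n\}$ in which each pair $e$ has a colour $c(e)\in\{1,\dots,k\}$. Two chords $(s,t)$ and $(s',t')$ **cross** if $s<s'<t<t'$ or $s'<s<t'<t$. For $\lambda>0$ and $x\in(0,\infty)^k$, the **partition function** is
$$Z_\lambda(x):=\sum_{n\ge0}\frac{\lambda^{-n}}{(2n)!}\sum_{D\text{ of size }n}\ \prod_{e\in D}x_{c(e)}\prod_{\{e,e'\}\text{ crossing}}e^{-\lambda a_{c(e)c(e')}}.\tag{1.1}$$
When $k=2$, we also use the coordinates
$$x=\big(\beta^2(1-\kappa^2),\ \beta^2\kappa^2\big),\qquad \beta>0,\quad\kappa\in(0,1),$$
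and the matrices
$$A_\alpha:=\begin{pmatrix}1&\alpha\\ \alpha&0\end{pmatrix},\qquad\alpha>0.$$
For $A=A_1$, the sum (1.1) is the disorder-averaged, double-scaled partition function of $H$ at inverse temperature $\beta$; see equations (6) and (7) in [2], with $\mathbb J=1$. We take (1.1) as the definition of the model.

#### 1.1.1. The free energy

Let $\Delta=\{(s,t):0\le s\le t\le1\}$. Sample a diagram with probability proportional to its term in (1.1), and place its $2n$ points at the order statistics of $2n$ independent uniform points in $[0,1]$. We write $\mathbf P_\lambda$ for the resulting law, and $L_\lambda$ for the measure on $\{1,\dots,k\}\times\Delta$ which gives mass $\lambda$ to each chord.

For a finite measure $\mu$ on this space, set
$$Q(\mu):=\iint a_{c(e)c(e')}\mathbf 1\{e,e'\text{ cross}\}\,\mu(de)\,\mu(de').$$
If $\mu$ has Lebesgue densities $\rho=(\rho_1,\dots,\rho_k)$, its **action** is
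$$S(\rho):=\sum_c\int_\Delta\rho_c\Big(1-\log\frac{\rho_c}{x_c}\Big)-\frac12Q(\rho).$$
For all other measures, we set $S=-\infty$.

By a **solution** we mean a function $u\colon[0,\frac12]\to\mathbb R^k$ with
$$-u_c''=2x_ce^{-(Au)_c}\ \text{ for all }c,\qquad u(0)=0,\qquad u'(\tfrac12)=0.\tag{1.2}$$
We extend it by $u(1-\tau)=u(\tau)$ and call $N:=u'(0)/2$ its **chord number**. Throughout, $|\cdot|$ is the $\ell^1$-norm.

**Theorem 1.1.** *The free energy $F(x):=\lim_{\lambda\to0}\lambda\log Z_\lambda(x)$ exists, and*
$$F(x)=\max S=\max_{u\text{ solves }(1.2)}\Big(2|N|+\frac12N\cdot AN-\frac12|x|\Big).\tag{1.3}$$
*If $k=2$, then $S$ has finitely many maximizers. Each has the form $\rho_c(s,t)=x_ce^{-(Au)_c(t-s)}$ for a solution $u$.*

The proof also shows that $L_\lambda$ concentrates on the maximizers. We call a solution **optimal** if it attains the maximum in (1.3). For $k=2$, we say that $x$ is a **coexistence point** if it has more than one optimal solution. These are exactly the points where $F$ is not differentiable; see Lemma 3.1.

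#### 1.1.2. A chaotic and an integrable Hamiltonian

Our first result on the model of [2] gives its complete phase diagram at low temperature.

**Theorem 1.2.** *Let $A=A_1$. There exist $\beta_0$ and an analytic function $\kappa_*\colon(\beta_0,\infty)\to(0,1)$ with the following properties. For $\beta>\beta_0$, the free energy is analytic at $(\beta,\kappa)$ whenever $\kappa\ne\kappa_*(\beta)$. At $\kappa=\kappa_*(\beta)$, there are exactly two optimal solutions. Writing $N^{\mathrm{ch}}$ and $N^{\mathrm{qi}}$ for their chord numbers, we have as $\beta\to\infty$*
$$\beta\kappa_*(\beta)^2\to\frac{27}8,\qquad\frac{N^{\mathrm{ch}}}\beta\to(1,0),\qquad\frac{N^{\mathrm{qi}}}\beta\to\Big(\frac13,\frac43\Big).$$

In particular, the energy $-\partial_\beta F=-2|N|/\beta$ jumps across the line from $-2+o(1)$ to $-\frac{10}3+o(1)$. The next theorem follows the line to its end.

**Theorem 1.3.** *Let $A=A_1$. Then $F$ is analytic on $\{x_1x_2<12\}$, which contains all points with $\beta^4<48$. There exist $\beta_c\in[48^{1/4},\beta_0]$ and a continuous extension $\kappa_*\colon[\beta_c,\infty)\to(0,1)$ such that the following holds.*

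1. *For every $\beta>\beta_c$, the point $(\beta,\kappa_*(\beta))$ is a coexistence point.*
2. *At the endpoint $x^{\mathrm{cr}}$, there is a unique optimal solution, with chord number $N^{\mathrm{cr}}$. The free energy is differentiable but not analytic there, and the jump of $N$ along the line vanishes as $\beta\downarrow\beta_c$.*
3. *The susceptibility at $x^{\mathrm{cr}}$ is infinite. More precisely, for all $v\in\mathbb R^2$ outside one line through the origin, the chord numbers $N^\varepsilon$ of optimal solutions at $x^{\mathrm{cr}}+\varepsilon v$ satisfy $|N^\varepsilon-N^{\mathrm{cr}}|/|\varepsilon|\to\infty$ as $\varepsilon\to0$.*

The numerics in [2] show no further coexistence points. The two theorems confine any such points to the compact set $\{\beta\le\beta_0,\ x_1x_2\ge12\}$, but we do not rule them out there.

For a general penalty between the two Hamiltonians, we define
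$$G_\gamma(t):=2t+\frac\gamma2(1-t^2)^{2\alpha},\qquad t\in[0,1].$$

**Theorem 1.4.** *Let $A=A_\alpha$. If $\beta\to\infty$ and $\beta\kappa^2\to\gamma\in(0,\infty)$, then $F/\beta\to\max G_\gamma$. For $\alpha\le\frac12$, this limit is differentiable in $\gamma$. For $\alpha>\frac12$ and all large $\beta$, there is a coexistence point $(\beta,\kappa_\beta)$ such that*
$$\lim_{\beta\to\infty}\beta\kappa_\beta^2=\gamma_\alpha:=\frac{4\,(4\alpha-1)^{4\alpha-1}}{(4\alpha-2)^{2\alpha-1}(4\alpha)^{2\alpha}}.$$

#### 1.1.3. Two chaotic Hamiltonians

When both diagonal entries of $A$ are positive, the free energy grows linearly in $\beta$. Up to its sign, the rate $\mathcal E(\kappa):=\lim_{\beta\to\infty}F/\beta$ is the **ground state energy**. A point where $\mathcal E$ is not differentiable is called a **kink**.

**Theorem 1.5.** *Let $k=2$ and $a_{11},a_{22}>0$. Then $\mathcal E$ exists on $(0,1)$ and has at most one kink. If there is a kink at $\kappa_0$, then for all large $\beta$ there is a coexistence point $(\beta,\kappa_\beta)$, with $\kappa_\beta\to\kappa_0$. Moreover:*

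1. *If $a_{12}\le\max(a_{11},a_{22})$, there is no kink.*
2. *There is a kink if $a_{12}>\max(a_{11},a_{22})$ and*
$$8(a_{12}-a_{11})(a_{12}-a_{22})>a_{12}^2-a_{11}a_{22}.\tag{1.4}$$
3. *Let $a_{11}=a_{22}$. Then there is a kink if and only if $a_{12}>\frac97a_{11}$. If $a_{12}<\frac54a_{11}$, then $F$ is analytic on all of $(0,\infty)^2$.*

The last statement includes indefinite matrices. Thus a negative eigenvalue of $A$, which is necessary for a transition by Lemma 3.2, is not sufficient.

### 1.2. Related work

The action $S$ and the equations (1.2) are due to Berkooz et al. [2, 3]. They estimate $\beta\kappa_*^2\approx4$ by comparing the two pure phases, and report that this gives the numerical coefficient of $\kappa_*$ to within ten percent. In [3], they also consider general crossing rules and find zero-temperature transitions for some of them. Dynamical signatures of the transition are studied in [1], and a version with several flavours in [7].

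The recent preprint [19] relates the transition to the signature of the crossing matrix. It reports an exact low-temperature solution in a special case and a numerical determination of a zero-temperature boundary. We therefore claim no priority for the formal saddle point behind the constant $27/8$, or for the role of the signature.

To our knowledge, these works neither prove that the saddle points they study govern (1.1) nor give a proof of the transition. Rigorous results on the free energy of a single SYK Hamiltonian were obtained by Gamarnik et al. [11] at high temperature, and by He [12], who also treats growing $p$. A single Hamiltonian corresponds to $k=1$, where (1.2) has only one solution.

### 1.3. Main ideas

Since $Q$ is not convex, the symmetry of the maximizers cannot be obtained by averaging. Instead, we write (1.1) as a trace and prove a chessboard estimate in the spirit of Fröhlich, Israel, Lieb and Simon [10]. This yields maximizers whose chord endpoints are spread uniformly, and a Volterra equation shows that these are rotation invariant.

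Formula (1.3) can be read as a Hamilton–Jacobi equation for $F$, a point of view familiar from other mean-field models [18]. It places all optimal chord numbers on one conic. We use the conic to show that there are finitely many maximizers, to continue the coexistence line, and to compute the threshold $9/7$. Condition (1.4) says that a pair of scaling exponents is complex. This type of instability is known in coupled SYK models from Kim, Klebanov, Tarnopolsky and Zhao [14].

At low temperature, the transition is one between localization and delocalization. The rescaled number $u_1(\frac12)$ of chaotic chords across a diameter diverges in the chaotic phase. In the quasi-integrable phase, long integrable chords create a potential which is linear in the length of a chaotic chord, and $u_1(\frac12)$ stays bounded. The resulting boundary layer is a solution of the Liouville equation with a linear tail, as in the work of Maldacena and Qi [16].

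### 1.4. Outline of the paper

Section 2 proves Theorem 1.1. Section 3 gives criteria for analyticity and a continuation result for coexistence points. Section 4 treats the integrable deformation and proves Theorems 1.2 to 1.4. Section 5 proves Theorem 1.5 and does not rely on Section 4.

## 2. Variational characterization of the free energy

In this section, we first prove a large deviation principle for $L_\lambda$, and then reduce the variational problem to (1.2). Spaces of measures carry the weak topology.

### 2.1. A Poisson representation

We use the following standard result; see [15]. Let $\nu$ be a finite measure on a compact metric space, and let $\Pi$ be a Poisson process with intensity $\nu/\lambda$. Then $\lambda\Pi$ satisfies a large deviation principle with speed $1/\lambda$. Its good rate function is $I(\mu)=\int(g\log g-g+1)\,d\nu$ if $\mu=g\nu$, and $I(\mu)=\infty$ otherwise.

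For densities $\rho$, let $U_c(s,t)$ be the $\rho_c$-mass of the chords which cross $(s,t)$.

**Lemma 2.1.** *The limit $F$ exists and equals $\max S$. Under $\mathbf P_\lambda$, the measure $L_\lambda$ satisfies a large deviation principle with good rate function $F-S$. The set $\mathcal M$ of maximizers is non-empty and compact. Every $\rho\in\mathcal M$ is continuous and satisfies*
$$\rho_c=x_ce^{-(AU)_c}.\tag{2.1}$$

*Proof.* Let $\nu$ have density $x_c$ on $\{c\}\times\Delta$. A diagram of size $n$ has $n!$ labellings of its chords, and the positions of its points fill a simplex of volume $1/(2n)!$. Hence
$$Z_\lambda=e^{|x|/(2\lambda)}\,\mathbb E\big[e^{-Q(\lambda\Pi)/(2\lambda)}\big],$$
and the law of $L_\lambda$ is the corresponding tilt of the law of $\lambda\Pi$. Note that $S=|x|/2-I-Q/2$.

The set of crossing pairs is open, and its boundary is Lebesgue null. Thus $Q\ge0$ is lower semicontinuous, and it is continuous at every measure with $I<\infty$. These two properties give the upper and the lower bound in Varadhan's lemma, respectively; see Section 4.3 of [8]. This proves the first three statements.

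Let $\rho\in\mathcal M$ and set $\hat\rho_c:=x_ce^{-(AU)_c}$. Compare $\rho$ with $(1-\varepsilon)\rho+\varepsilon\hat\rho$, use the convexity of $I$, and let $\varepsilon\to0$. This gives
$$I(\rho)+\int_\Delta\rho\cdot AU\le I(\hat\rho)+\int_\Delta\hat\rho\cdot AU.$$
For fixed $U$, the density $\hat\rho$ is the unique minimizer of this expression, so (2.1) holds. Since $U$ is continuous, so is $\rho$. ∎

### 2.2. Rotation invariant densities

The **endpoint density** of $\rho$ is
$$m_c(s):=\int_s^1\rho_c(s,t)\,dt+\int_0^s\rho_c(t,s)\,dt.$$
Up to null sets, a chord crosses $(s,t)$ exactly when it has one endpoint in $(s,t)$. Therefore
$$U_c(s,t)=\int_s^tm_c-2\iint_{s\le s'\le t'\le t}\rho_c(s',t')\,ds'\,dt'.\tag{2.2}$$

We call $\rho$ **invariant** if $\rho(s,t)=\rho(t-s)$ for a function with $\rho(\tau)=\rho(1-\tau)$. In this case, we set
$$P(\tau):=\int_\tau^{1/2}\rho,\qquad u(\tau):=2\int_0^\tau P,\qquad N:=P(0).$$
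The total mass of $\rho_c$ on $\Delta$ is then $N_c$, we have $m\equiv2N$, and (2.2) gives $U(s,t)=u(t-s)$.

From now on, integrals without limits are over $[0,\frac12]$. Integration by parts yields $Q(\rho)=\int\rho\cdot Au=2\int P\cdot AP$, and so
$$S(\rho)=\sum_c\int\rho_c\Big(1-\log\frac{\rho_c}{x_c}\Big)-\int P\cdot AP.\tag{2.3}$$
Solutions of (1.2) correspond to invariant densities with $\rho_c=x_ce^{-(Au)_c}$. Equivalently,
$$P'=-\rho,\qquad(\log\rho_c)'=-2(AP)_c,\tag{2.4}$$
with $\rho(0)=x$ and $P(\frac12)=0$. On $[0,\frac12]$, each $u_c$ is increasing and concave, and each $\rho_c$ is non-increasing. For given $x$, a solution is determined by its chord number.

**Lemma 2.2.** *Every solution satisfies*
$$P(\tau)\cdot AP(\tau)=|\rho(\tau)|-|\rho(\tfrac12)|\tag{2.5}$$
*and*
$$0<S(\rho)=2|N|-\tfrac12|\rho(\tfrac12)|=2|N|+\tfrac12N\cdot AN-\tfrac12|x|.\tag{2.6}$$

*Proof.* By (2.4), both sides of (2.5) have derivative $-2\rho\cdot AP$, and both vanish at $\frac12$. From (2.3), we get $S=|N|+\int P\cdot AP>0$. Integrating (2.5) gives the first equality in (2.6), and evaluating (2.5) at $\tau=0$ gives the second. ∎

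**Lemma 2.3.** *A maximizer with constant endpoint density is invariant.*

*Proof.* Fix $r\in(0,1)$. By (2.1) and (2.2), the functions $U(s,t)$ and $U(s+r,t+r)$ solve the same integral equation on $\{0\le s\le t\le1-r\}$. Its nonlinearity is Lipschitz on $[0,\infty)^k$. Let $d(\ell)$ be the largest difference of the two functions over $t-s\le\ell$. Then $d(\ell)\le C\int_0^\ell d$, and Gronwall's lemma gives $d=0$.

Thus $U$ and $\rho$ depend only on $t-s$. Since $m(s)=\int_0^{1-s}\rho+\int_0^s\rho$ is constant, we also have $\rho(s)=\rho(1-s)$. ∎

### 2.3. A chessboard estimate

We recall the mixed $q$-Gaussian variables of Bożejko and Speicher [6]; see also [13]. Let $(q_{cd})$ be a real symmetric matrix with $|q_{cd}|<1$. Then there is a von Neumann algebra with a faithful normal tracial state $\operatorname{tr}$ and self-adjoint elements $X_1,\dots,X_k$ such that
$$\operatorname{tr}(X_{c_1}\cdots X_{c_n})=\sum_D\prod_{\{e,e'\}\text{ crossing}}q_{c(e)c(e')}.$$
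The sum runs over the perfect matchings $D$ of $\{1,\dots,n\}$ which only pair equal letters.

For an even integer $K$, let $J_i=(\frac{i-1}K,\frac iK)$. Let $V_i\in\mathbb N_0^k$ count the chord endpoints of each colour in $J_i$.

**Lemma 2.4.** *For all $n\in\mathbb N_0^k$ and $i\le K$,*
$$\mathbf P_\lambda(V_i=n)^K\le\mathbf P_\lambda(V_j=n\text{ for all }j\le K).$$

*Proof.* By dominated convergence, we may assume that all entries of $A$ are positive. Take $q_{cd}=e^{-\lambda a_{cd}}$ and $T=\sum_c\sqrt{x_c/\lambda}\,X_c$, so that $Z_\lambda=\operatorname{tr}e^T$.

Expand $e^{T/K}$ into words. Let $B$ be the sum of the terms which contain each $X_c$ exactly $n_c$ times. Reversing words permutes these terms, so $B$ is self-adjoint. The factor $K^{-|n|}/|n|!$ in $B$ is the volume of the ordered $|n|$-tuples in $J_i$. Using cyclicity of the trace, we get
$$Z_\lambda\,\mathbf P_\lambda(V_i=n)=\operatorname{tr}\big(Be^{(1-1/K)T}\big),\qquad Z_\lambda\,\mathbf P_\lambda(V_j=n\text{ for all }j)=\operatorname{tr}B^K.$$
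Since $K$ is even, Hölder's inequality for the trace bounds the first quantity by $(\operatorname{tr}B^K)^{1/K}Z_\lambda^{1-1/K}$. ∎

### 2.4. From the chessboard estimate to rotation invariance

**Proposition 2.5.** *Let $\rho\in\mathcal M$ have endpoint density $m$, and let $s\in[0,1]$. Then there is an invariant maximizer with chord number $m(s)/2$.*

*Proof.* Fix an even $K$, choose $i$ with $s\in\overline{J_i}$, and set $v=\int_{J_i}m$. The endpoint mass in an interval is a continuous function of the measure at every absolutely continuous measure. So for $\varepsilon>0$, the large deviation lower bound at $\rho$ gives
$$\mathbf P_\lambda(|\lambda V_i-v|<\varepsilon)=e^{-o(1/\lambda)}.$$
This event involves $O(\lambda^{-k})$ values of $V_i$. Applying Lemma 2.4 to the most likely one, we obtain
$$\mathbf P_\lambda(|\lambda V_j-v|<\varepsilon\text{ for all }j)=e^{-o(1/\lambda)}.$$
By the upper bound and the goodness of the rate function, the closure of this event contains a maximizer. Its endpoint mass in each $J_j$ is within $\varepsilon$ of $v$. Letting $\varepsilon\to0$ in the compact set $\mathcal M$, we find a maximizer with endpoint mass exactly $v$ in each $J_j$.

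Now let $K\to\infty$. Since $m$ is continuous, we have $Kv\to m(s)$. Any limit point of these maximizers therefore has constant endpoint density $m(s)$, and Lemma 2.3 applies. ∎

Let $\mathcal N(x)$ be the set of chord numbers of optimal solutions. We also introduce the **shooting map** $\Psi(N,x):=P(\frac12)$, where $(P,\rho)$ solves (2.4) with $P(0)=N$ and $\rho(0)=x$. It is defined and analytic on the open set where this initial value problem has a solution up to time $\frac12$. Its zeros correspond to the solutions of (1.2).

*Proof of Theorem 1.1.* By Proposition 2.5, there is an invariant maximizer. By (2.1), it comes from a solution. Conversely, every solution is a competitor for $\max S$. Thus (2.6) gives (1.3).

Let $k=2$. The maximizers with constant endpoint density form a closed subset of $\mathcal M$, so $\mathcal N(x)$ is compact. By (2.6), it is the zero set of $\Psi(\cdot,x)$ on
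$$\Gamma:=\big\{N\in(0,\infty)^2:\ N\cdot AN+4|N|=2F(x)+|x|\big\}.\tag{2.7}$$
Both partial derivatives of $N\cdot AN+4|N|$ are at least $4$. Hence $\Gamma$ is the graph of a strictly decreasing analytic function on an open interval.

The set of accumulation points of $\mathcal N(x)$ is compact. By the identity theorem, it is also open in $\Gamma$. As $\Gamma$ is connected and not compact, this set is empty, and so $\mathcal N(x)$ is finite.

For any maximizer, Proposition 2.5 shows that the continuous function $m/2$ takes values in $\mathcal N(x)$. It is therefore constant, and Lemma 2.3 finishes the proof. ∎

## 3. Analyticity and coexistence

From now on, let $k=2$. We write $\xi_c=\log x_c$ and $f(\xi)=F(x)$.

### 3.1. Dependence on the parameters

For positive continuous functions $R_1,R_2$, consider the linear problem
$$\varphi_c''=2R_c\,(A\varphi)_c,\qquad\varphi(0)=0,\qquad\varphi'(\tfrac12)=0.\tag{3.1}$$
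A solution of (1.2) is **non-degenerate** if (3.1) with $R=\rho$ forces $\varphi=0$. This holds exactly when $D_N\Psi$ is invertible.

**Lemma 3.1.**

1. *The function $f$ is convex, and every $N\in\mathcal N(x)$ is a subgradient of $f$ at $\xi$.*
2. *If $x^j\to x\in(0,\infty)^2$, then any sequence of optimal solutions at $x^j$ has a subsequence which converges in $C^1$ to an optimal solution at $x$.*
3. *$F$ is differentiable at $x$ if and only if $x$ is not a coexistence point.*
4. *If the optimal solution at $x$ is unique and non-degenerate, then $F$ is analytic near $x$.*
5. *Consider the optimal solutions along a continuous path of parameters. Let $\chi(x,u)$ be continuous in $x$ and $u\in C^1$. If $\chi$ vanishes on none of these solutions and takes both signs on them, then it takes both signs at a single point of the path.*

*Proof.* For fixed $\rho$, the action is affine in $\xi$, and its slope is the vector of total masses. This gives (1). Part (2) follows from $|u''|\le2|x|$, the Arzelà–Ascoli theorem, (2.6) and the continuity of $f$.

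Two distinct subgradients rule out differentiability. If instead $\mathcal N(x)=\{N\}$, then for $N'\in\mathcal N(x')$,
$$0\le f(\xi')-f(\xi)-N\cdot(\xi'-\xi)\le(N'-N)\cdot(\xi'-\xi).$$
By (2), the right-hand side is $o(|\xi'-\xi|)$. This proves (3).

For (4), the implicit function theorem gives a locally unique analytic branch of zeros of $\Psi$. By (2), it contains all optimal solutions near $x$, so (2.6) shows that $F$ is analytic.

For (5), consider the set of times at which some optimal solution has $\chi>0$, and the corresponding set for $\chi<0$. They are non-empty, closed by (2), and cover an interval. Hence they intersect. ∎

### 3.2. Criteria for uniqueness

The difference of two solutions with densities $\rho,\tilde\rho$ satisfies (3.1), where $R_c$ is the logarithmic mean of $\rho_c$ and $\tilde\rho_c$. In particular,
$$R_c\le\tfrac12(\rho_c+\tilde\rho_c).\tag{3.2}$$
So uniqueness and non-degeneracy can be proved together, the latter being the case $\tilde\rho=\rho$. Integrating by parts in (3.1) gives
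$$\sum_c\int\frac{(\varphi_c'')^2}{2R_c}=-\int\varphi'\cdot A\varphi'.\tag{3.3}$$

**Lemma 3.2.** *Suppose that $A$ is positive semidefinite, or that $a_{11}=a_{22}$ and $a_{12}<\frac54a_{11}$. Then $F$ is analytic on $(0,\infty)^2$.*

*Proof.* By Lemma 3.1(4), it suffices to show that $\varphi=0$ for every $R$ as above. In the first case, this is immediate from (3.3).

In the second case, note that (1.2) is preserved by $(A,x,u)\mapsto(A/a,ax,au)$. We may thus assume that $a_{11}=a_{22}=1$ and $a_{12}=\alpha\in(1,\frac54)$. Let $w(\tau)=\pi^2/\sin^2(\pi\tau)$, so that $(\log w)''=2w$. For any solution, convexity of the log-sum-exp function gives
$$(\log|\rho|)''\ge\sum_c\frac{\rho_c}{|\rho|}(\log\rho_c)''=\frac{2\rho\cdot A\rho}{|\rho|}\ge2|\rho|.$$
The function $\log|\rho|-\log w$ has an interior maximum in $(0,1)$, at which $|\rho|\le w$. Thus $|\rho|\le w$ everywhere, and $R_1+R_2\le w$ by (3.2).

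Set $\psi=\varphi_1-\varphi_2$. Since $\varphi'\cdot A\varphi'\ge-\frac{\alpha-1}2(\psi')^2$, the Cauchy–Schwarz inequality and (3.3) give
$$\int\frac{(\psi'')^2}w\le(\alpha-1)\int(\psi')^2.$$
The function $g=\sqrt{\sin\pi\tau}$ satisfies $-g''\ge wg/4$ and $g'(\frac12)=0$. Expanding $\int(\psi'-\psi g'/g)^2\ge0$ yields the Hardy inequality $\int w\psi^2\le4\int(\psi')^2$. Applying Cauchy–Schwarz to $\int(\psi')^2=-\int\psi\psi''$, we deduce
$$\int(\psi')^2\le4\int\frac{(\psi'')^2}w.$$
As $4(\alpha-1)<1$, we get $\psi=0$. Then (3.3) gives $\varphi=0$. ∎

**Lemma 3.3.** *Let $A=A_1$. Then (3.1) forces $\varphi=0$ under either of the conditions*
$$\text{(a)}\quad\int\tau R_2<\frac12,\qquad\qquad\text{(b)}\quad4\Big(\int R_2\Big)\Big(\int\tau^2R_1\Big)<1.$$

*Proof.* The equations read $\varphi_1''=2R_1(\varphi_1+\varphi_2)$ and $\varphi_2''=2R_2\varphi_1$. Multiply the first by $\varphi_1''/(2R_1)$, integrate by parts, and insert the second. This gives
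$$\int\frac{(\varphi_1'')^2}{2R_1}+\int(\varphi_1')^2=2\int R_2\varphi_1^2.$$
Under (a), we use $\varphi_1(\tau)^2\le\tau\int(\varphi_1')^2$. Under (b), we use $\varphi_1(\tau)=-\int\min(\tau,r)\varphi_1''(r)\,dr$, which implies
$$\sup\varphi_1^2\le\Big(\int\tau^2R_1\Big)\int\frac{(\varphi_1'')^2}{R_1}.$$
In both cases $\varphi_1=0$, and hence $\varphi_2=0$. ∎

### 3.3. Continuation of coexistence points

**Lemma 3.4.** *Every coexistence point is an interior point of a continuous arc of coexistence points along which $x_1$ and $x_2$ are both strictly increasing.*

*Proof.* Let $\xi^0$ be the given point, and let $N^+$ be the optimal chord number with the largest first coordinate. By (2.7), it also has the smallest second coordinate. Choose a compact neighbourhood $\mathcal U^+$ of $N^+$, a compact neighbourhood $\mathcal U^-$ of the finitely many other optimal chord numbers, and $\delta>0$, such that
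$$N_1-N_1'\ge\delta\quad\text{and}\quad N_2'-N_2\ge\delta\qquad\text{for all }N\in\mathcal U^+,\ N'\in\mathcal U^-.$$

Let $f^\pm(\xi)$ be the maximum of $S$ over the measures whose vector of total masses lies in $\mathcal U^\pm$. These maxima are attained, since $S$ has compact superlevel sets. The function $g=f^+-f^-$ is Lipschitz and vanishes at $\xi^0$. For $h>0$, it satisfies
$$g(\xi_1+h,\xi_2)\ge g(\xi)+\delta h,\qquad g(\xi_1,\xi_2+h)\le g(\xi)-\delta h.$$
Its zero set is therefore the graph of a continuous, strictly increasing function.

By Lemma 3.1(2), we have $f=\max(f^+,f^-)$ near $\xi^0$. So each zero of $g$ near $\xi^0$ has two maximizers with different masses. By Theorem 1.1, it is a coexistence point. ∎

## 4. Localization and delocalization at low temperature

In this section, we take $A=A_\alpha$ and set $b:=\sqrt{x_1}$. Since $\beta^2=b^2+x_2$, we have $b/\beta\to1$ whenever $\beta\to\infty$ with $x_2/b$ bounded.

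For an invariant density with $\rho_2=x_2e^{-\alpha u_1}$, the identity $2\int P_1P_2=\int\rho_2u_1$ turns (2.3) into
$$S=\int\rho_1\Big(1-\log\frac{\rho_1}{b^2}\Big)-\int P_1^2+x_2\int e^{-\alpha u_1}.\tag{4.1}$$

### 4.1. The boundary layer

**Proposition 4.1.** *Consider optimal solutions along a sequence with $b\to\infty$ and $x_2/b\to\gamma\in[0,\infty)$. Then $F/b\to\max G_\gamma$, and $N_1/b$ is bounded. Along any subsequence with $N_1/b\to t$, the point $t$ maximizes $G_\gamma$ on $[0,1]$, and*
$$\frac{N_2}b\to\frac\gamma2(1-t^2)^{2\alpha},\qquad e^{-u_1(1/2)}\to(1-t^2)^2.\tag{4.2}$$

*Proof.* By (2.5), we have $N_1^2\le b^2+x_2$. Also $N_2\le x_2/2$. We may thus pass to a subsequence with $N_1/b\to t\in[0,1]$ and $2\alpha N_2/b\to h\ge0$.

We first identify the limit on the scale $\tau=z/b$. Since $0\le N_2-P_2(\tau)\le x_2\tau$, we have $\alpha u_2(z/b)\to hz$ locally uniformly. Hence $u_1(z/b)$ and $P_1(z/b)/b$ converge locally uniformly to the solution $(v,p)$ of
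$$v'=2p,\qquad p'=-e^{-v-hz},\qquad v(0)=0,\qquad p(0)=t,$$
and $p\ge0$. Divide (2.5) by $b^2$, and use $\rho_2=O(b)$ and $|\rho(\frac12)|\le2|N|=O(b)$. This gives
$$p(p+h)=e^{-v-hz}=-p'.\tag{4.3}$$
At $z=0$, we get $t>0$ and $h=1/t-t$. Further, (4.3) implies $p(z)\to0$ as $z\to\infty$, and $(\log(p+h))'=-v'/2$. Consequently,
$$\lim_{z\to\infty}e^{-v(z)/2}=\frac h{t+h}=1-t^2.\tag{4.4}$$
For each fixed $z$, we eventually have $\rho_1(\frac12)\le4P_1(\frac14)\le4P_1(z/b)$. So $\rho_1(\frac12)=o(b)$.

Next, we claim that $e^{-u_1(\tau)}\to(1-t^2)^2$ for every fixed $\tau\in(0,\frac12]$. If $h=0$, then $t=1$, and the claim follows from (4.4) and the monotonicity of $u_1$.

Let $h>0$. From $P_2(\tau)\ge N_2-x_2\tau$, we get $u_2(\tau)\ge N_2\tau$ for $\tau\le N_2/x_2$. Since $u_2$ is increasing and $N_2/x_2\le\frac12$, it follows that $u_2(\tau)\ge2N_2^2\tau/x_2$ on $[0,\frac12]$. Thus $\rho_1(\tau)\le b^2e^{-cb\tau}$ for some $c>0$. Integrating twice gives $u_1(\frac12)-u_1(z/b)\le Ce^{-cz}$, and the claim again follows from (4.4).

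By the claim, $\rho_2(\tau)/b\to\gamma(1-t^2)^{2\alpha}$ for $\tau\in(0,\frac12]$. Dominated convergence gives (4.2), and the first equality in (2.6) yields
$$F/b\to G_\gamma(t).$$

It remains to prove that $\liminf F/b\ge G_\gamma(s)$ for every $s\in(0,1)$. Now let $h=1/s-s$, and let $p$ solve $p'=-p(p+h)$ with $p(0)=s$. Set $r=-p'$. Then $p$ decays exponentially, and
$$r(0)=1,\qquad(\log r)'=-(2p+h),\qquad\int_0^\infty p=-\log(1-s^2).$$
Integration by parts gives
$$\int_0^\infty\big(r(1-\log r)-p^2\big)=s+\int_0^\infty p(p+h)=2s.$$
Insert $\rho_1(\tau)=b^2r(b\tau)$ into (4.1). For this choice, $P_1(\tau)\le b\,p(b\tau)$ and $e^{-u_1}\ge(1-s^2)^2$. Hence $\liminf F/b\ge G_\gamma(s)$, as required. ∎

We record the maximizers of $G_\gamma$ for $\alpha>\frac12$. We have
$$G_\gamma(t)-G_\gamma(1)=\frac{1-t}2\Big(\gamma(1-t)^{2\alpha-1}(1+t)^{2\alpha}-4\Big).$$
The product $(1-t)^{2\alpha-1}(1+t)^{2\alpha}$ has its unique maximum $4/\gamma_\alpha$ at $t_\alpha:=1/(4\alpha-1)$. For $\gamma>\gamma_\alpha$, the difference $G_\gamma-G_{\gamma_\alpha}$ is strictly decreasing. Therefore
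$$\operatorname{argmax}G_\gamma\ \begin{cases}=\{1\}&\text{if }\gamma<\gamma_\alpha,\\ =\{t_\alpha,1\}&\text{if }\gamma=\gamma_\alpha,\\ \subseteq[0,t_\alpha]&\text{if }\gamma>\gamma_\alpha.\end{cases}\tag{4.5}$$

*Proof of Theorem 1.4.* The limit is given by Proposition 4.1. If $\alpha\le\frac12$, then $G_\gamma$ is strictly concave. Its maximizer is thus unique, and $\max G_\gamma$ is differentiable in $\gamma$.

Let $\alpha>\frac12$ and $\varepsilon\in(0,\gamma_\alpha)$. For fixed $\beta$, the ratio $x_2/b$ increases from $0$ to $\infty$ with $\kappa$. Consider the path on which $|x_2/b-\gamma_\alpha|\le\varepsilon$, and set $\chi=N_1/b-(1+t_\alpha)/2$. For large $\beta$, Proposition 4.1 and (4.5) show that $\chi$ does not vanish on optimal solutions, and that it has opposite signs at the two ends. Lemma 3.1(5) gives a coexistence point on the path. Since $\varepsilon$ was arbitrary, the theorem follows. ∎

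### 4.2. The two phases

For the rest of this section, let $\alpha=1$, so that $t_1=\frac13$ and $\gamma_1=\frac{27}8$. We call a solution

- **chaotic** if $u_2(\frac12)<1$;
- **quasi-integrable** if $e^{-u_1(1/2)}>\frac34$ and $x_2/b>\frac{13}4$.

A quasi-integrable solution has $\rho_2\ge\frac34x_2$, and so
$$u_2(\tau)\ge\tfrac34x_2\,\tau(1-\tau).\tag{4.6}$$
On $\{x_2/b>\frac{13}4\}$, we have $x_2\to\infty$ uniformly as $\beta\to\infty$. Hence, for large $\beta$, quasi-integrable solutions satisfy $u_2(\frac12)>1$, and the two classes are disjoint.

**Lemma 4.2.** *For all large $\beta$ and all $\kappa\in(0,1)$, each class contains at most one solution, and this solution is non-degenerate.*

*Proof.* We have $u_2(\frac12)=2\int\tau\rho_2$. For chaotic solutions, (3.2) therefore gives condition (a) of Lemma 3.3.

For quasi-integrable solutions, we have $R_2\le x_2$, and (4.6) gives $R_1\le b^2e^{-\frac34x_2\tau(1-\tau)}$. As $x_2\to\infty$,
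$$4\Big(\int R_2\Big)\Big(\int\tau^2R_1\Big)\le2x_2\cdot\frac{(2+o(1))\,b^2}{(3x_2/4)^3}=\Big(\frac{256}{27}+o(1)\Big)\frac{b^2}{x_2^2}.$$
Since $\frac{256}{27}<(\frac{13}4)^2$, condition (b) holds. ∎

The next lemma shows that once the chaotic chords delocalize, almost no long integrable chords remain.

**Lemma 4.3.** *In the setting of Proposition 4.1, suppose that $N_1/b\to1$. Then $u_2(\frac12)\to0$.*

*Proof.* We have $u_1(\frac12)=2\int\tau\rho_1\ge\rho_1(\frac12)/4$ and $\rho_1(\frac12)\le b^2e^{-u_1(1/2)}$. Thus $\rho_1(\frac12)\le8\log b$ for large $b$.

Set $K:=N_2+\log b$. By (4.2), we have $K=o(b)$. Since $\rho_2$ is non-increasing, (2.5) gives for large $b$
$$-P_1'=\rho_1\le P_1^2+2P_1N_2+\rho_1(\tfrac12)\le(P_1+K)^2.$$
Hence $1/(P_1(\tau)+K)\le\tau+1/N_1$. Integrating the resulting lower bound on $P_1$, we get
$$u_1(\tau)\ge2\log(1+N_1\tau)-2K\tau.$$
We use this bound for $\tau\le1/K$, and the monotonicity of $u_1$ for $\tau>1/K$. This yields
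$$\rho_2(\tau)\le e^2x_2\Big(\frac1{(1+N_1\tau)^2}+\frac{K^2}{N_1^2}\Big).\tag{4.7}$$
As $x_2=O(b)$ and $N_1\sim b$, integration gives $N_2\le C(1+K^2/b)=C+o(K)$. Therefore $K=O(\log b)$. Inserting this into (4.7), we obtain $\int\tau\rho_2=O(b^{-1}\log^2b)$. ∎

**Lemma 4.4.** *Fix $\varepsilon\in(0,\frac18)$. For all large $\beta$ and all $\kappa\in(0,1)$, every optimal solution is either chaotic with $x_2/b<\frac{27}8+\varepsilon$, or quasi-integrable with $x_2/b>\frac{27}8-\varepsilon$. Uniformly on $\{x_2/b\le32\}$, we have $N_1/b\to1$ in the first case and $N_1/b\le\frac13+o(1)$ in the second.*

*Proof.* First, let $x_2/b>32$. Set $w(\tau)=b^2/(1+b\tau)^2$. Using $\rho_1(1-\log(\rho_1/w))\le w$ and integrating by parts, we get
$$\int\rho_1\Big(1-\log\frac{\rho_1}{b^2}\Big)-\int P_1^2\le\int\big(w+2P_1\sqrt w-P_1^2\big)\le2\int w\le2b.$$
The competitor $(\rho_1,\rho_2)=(0,x_2)$ shows that $F\ge x_2/2$. So (4.1) gives $x_2\int(1-e^{-u_1})\le2b$ for an optimal solution. The function $1-e^{-u_1}$ is concave and vanishes at $0$. Hence
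$$1-e^{-u_1(1/2)}\le4\int(1-e^{-u_1})\le\frac{8b}{x_2}<\frac14,$$
and the solution is quasi-integrable.

For the remaining range, it suffices to consider sequences with $\beta\to\infty$, $x_2/b\to\gamma\le32$ and $N_1/b\to t$. By Proposition 4.1 and (4.5), there are two possibilities. If $t=1$, then $\gamma\le\frac{27}8$, and the solutions are eventually chaotic by Lemma 4.3. Otherwise, $t\le\frac13$ and $\gamma\ge\frac{27}8$. Then $(1-t^2)^2\ge\frac{64}{81}>\frac34$, and the solutions are eventually quasi-integrable by (4.2). ∎

### 4.3. From the two phases to the phase diagram

*Proof of Theorem 1.2.* Fix a large $\beta$. By Lemma 4.4, we can apply Lemma 3.1(5) to $\kappa\in(0,1)$ and $\chi=u_2(\frac12)-1$. This gives a value $\kappa_*$ at which both classes contain an optimal solution.

Suppose that there is an optimal chaotic solution at $\kappa$ and an optimal quasi-integrable solution at some $\kappa'<\kappa$. Let $N$ and $N'$ be their chord numbers. By Lemma 4.4, both values of $x_2/b$ lie in $(\frac{13}4,\frac72)$. For large $\beta$, Lemma 4.4 and (4.2) then give $N_1>N_1'$ and $N_2<N_2'$. Since $\xi_1<\xi_1'$ and $\xi_2>\xi_2'$, we get
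$$(N-N')\cdot(\xi-\xi')<0.$$
This is impossible for subgradients of a convex function.

Hence all optimal solutions are chaotic for $\kappa<\kappa_*$, and quasi-integrable for $\kappa>\kappa_*$. By Lemmas 4.2 and 3.1(4), the free energy is analytic at these points. By Lemma 4.2, there are exactly two optimal solutions at $\kappa_*$.

Lemma 4.4 shows that $x_2/b\to\frac{27}8$ at $\kappa_*$, which is the claimed limit of $\beta\kappa_*^2$. The limits of the chord numbers follow from (4.2) and (4.5), with $t=1$ and $t=\frac13$.

Finally, both optimal solutions at $\kappa_*$ are non-degenerate, so they extend to analytic branches. By Lemma 3.1(2), $F$ is locally the larger of their two actions. At the coexistence point, the difference of these actions has $\kappa$-derivative $(N^{\mathrm{ch}}-N^{\mathrm{qi}})\cdot\partial_\kappa\xi<0$. The implicit function theorem shows that $\kappa_*$ is analytic. ∎

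*Proof of Theorem 1.3.* We always have $R_c\le x_c$, so condition (b) of Lemma 3.3 holds when $x_1x_2<12$. There, the solution is unique and non-degenerate, and $F$ is analytic.

Call a continuous curve $(\beta_1,\infty)\ni\beta\mapsto x(\beta)$ admissible if it consists of coexistence points, $|x(\beta)|=\beta^2$, and both coordinates are strictly increasing. The curve from Theorem 1.2 is admissible. Indeed, it contains all coexistence points with $\beta>\beta_0$, so it agrees locally with the arcs from Lemma 3.4.

By Zorn's lemma, this curve has a maximal admissible extension, defined on some interval $(\beta_c,\infty)$. By monotonicity, the limit $x^{\mathrm{cr}}=\lim_{\beta\downarrow\beta_c}x(\beta)$ exists. It satisfies $x_1^{\mathrm{cr}}x_2^{\mathrm{cr}}\ge12$, so it lies in $(0,\infty)^2$ and $\beta_c^4\ge48$. This proves (1).

If $x^{\mathrm{cr}}$ were a coexistence point, Lemma 3.4 would extend the curve further. So its optimal solution is unique. By Lemma 3.1, $F$ is differentiable at $x^{\mathrm{cr}}$, and all optimal chord numbers along the curve converge to $N^{\mathrm{cr}}$. As coexistence points accumulate at $x^{\mathrm{cr}}$, the free energy is not analytic there. This proves (2).

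By Lemma 3.1(4), the matrix $D_N\Psi$ is singular at $(N^{\mathrm{cr}},x^{\mathrm{cr}})$. Let $w\ne0$ satisfy $w^{\mathsf T}D_N\Psi=0$. The flow map $(N,x)\mapsto(P(\frac12),\rho(\frac12))$ of (2.4) is a local diffeomorphism. Hence $\Psi$ is a submersion, and $w^{\mathsf T}D_x\Psi\ne0$.

Suppose that $|N^\varepsilon-N^{\mathrm{cr}}|=O(|\varepsilon|)$ along a sequence $\varepsilon\to0$. Then
$$0=w^{\mathsf T}\Psi(N^\varepsilon,x^{\mathrm{cr}}+\varepsilon v)=\varepsilon\,w^{\mathsf T}D_x\Psi\,v+O(\varepsilon^2).$$
So $v$ lies on the line $w^{\mathsf T}D_x\Psi\,v=0$. This proves (3). ∎

## 5. The ground state energy for two chaotic Hamiltonians

In this section, we assume $a_{11},a_{22}>0$. We pass to the limit $\beta\to\infty$ in (2.7) and obtain a scalar differential equation. Let
$$q(\theta):=a_{11}(1-\theta)^2+2a_{12}\theta(1-\theta)+a_{22}\theta^2,$$
which is positive on $[0,1]$.

### 5.1. A scalar equation at zero temperature

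By (2.5) and (2.6), optimal solutions satisfy
$$0<F\le2|N|\le2\sqrt{|x|/\min q}.$$
For $y\in(0,\infty)^2$ and $\beta'>\beta$, Lemma 3.1(1) therefore gives
$$F(\beta'^2y)\ge F(\beta^2y)\big(1+\log(\beta'/\beta)\big).$$
Letting $\beta'\downarrow\beta$, we see that $F(\beta^2y)/\beta$ is non-decreasing in $\beta$. It is also bounded. Thus
$$E(\xi):=\lim_{\beta\to\infty}\beta^{-1}F(\beta^2e^{\xi_1},\beta^2e^{\xi_2})$$
exists and is positive and convex. By convexity, the convergence is locally uniform.

Since $E(\xi_1+s,\xi_2+s)=e^{s/2}E(\xi)$, we can write
$$E(\xi)=\exp\big(\tfrac12\xi_1+\tfrac12W(\eta)\big),\qquad\eta:=\xi_2-\xi_1.$$
The set $\{E\le1\}$ is convex, so $W$ is convex. Let $\theta_-\le\theta_+$ be its one-sided derivatives, and write $\theta$ where they agree. We set
$$\sigma(\eta):=\frac{e^\eta}{1+e^\eta},\qquad\Lambda(\eta):=4(1+e^\eta)e^{-W(\eta)}.$$
For $\kappa^2=\sigma(\eta)$, we have $\mathcal E(\kappa)=2/\sqrt{\Lambda(\eta)}$. Hence kinks correspond to points with $\theta_-<\theta_+$.

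**Lemma 5.1.** *Let $\beta\to\infty$ and $\kappa^2\to\sigma(\eta)$. Then every limit point $\bar\theta$ of $N_2/|N|$ along optimal solutions satisfies*
$$\bar\theta\in[\theta_-(\eta),\theta_+(\eta)]\qquad\text{and}\qquad q(\bar\theta)=\Lambda(\eta).$$
*For all $\eta$, we have $\theta_\pm(\eta)\in[0,1]$ and*
$$q(\theta_\pm)=\Lambda,\qquad(\log\Lambda)'_\pm=\sigma-\theta_\pm.\tag{5.1}$$
*Moreover, $\theta_\pm$ tends to $0$ as $\eta\to-\infty$, and to $1$ as $\eta\to\infty$.*

*Proof.* Let $n$ be a limit point of $N/\beta$. It is a subgradient of $E$ at the point with $(e^{\xi_1},e^{\xi_2})=(1-\sigma,\sigma)$. The directions $(1,1)$ and $(0,1)$ give $|n|=E/2$ and $n_2/|n|\in[\theta_-,\theta_+]$. Dividing the equation in (2.7) by $\beta^2$ gives $n\cdot An=1$. Hence $q(n_2/|n|)=4/E^2=\Lambda$.

In particular, $\theta\in[0,1]$ and $q(\theta)=\Lambda$ wherever $W$ is differentiable. One-sided limits extend this to $\theta_\pm$ at all points. The second identity in (5.1) follows from the definition of $\Lambda$. Finally, $\log\Lambda$ is bounded, so the limits of $\sigma-\theta_\pm$ at $\pm\infty$ vanish. ∎

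**Lemma 5.2.** *If $\mathcal E$ has a kink at $\kappa_0$, then for all large $\beta$ there is a coexistence point $(\beta,\kappa_\beta)$, with $\kappa_\beta\to\kappa_0$.*

*Proof.* If $q$ is constant, so is $\Lambda$, and there is no kink. Otherwise, let $\eta_0$ correspond to $\kappa_0$, and pick $\bar\theta$ strictly between $\theta_-(\eta_0)$ and $\theta_+(\eta_0)$. These two values are the only roots of $q-\Lambda(\eta_0)$. So for small $\varepsilon>0$, we have $\Lambda\ne q(\bar\theta)$ on $[\eta_0-\varepsilon,\eta_0+\varepsilon]$.

Set $\chi=N_2/|N|-\bar\theta$. By Lemma 5.1, for large $\beta$ it vanishes on no optimal solution over this interval. It is negative at the left end and positive at the right end. Now apply Lemma 3.1(5). ∎

### 5.2. From the scalar equation to the order of the transition

*Proof of Theorem 1.5.* The existence of $\mathcal E$ and the statement on coexistence points were shown above. It remains to locate the kinks.

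We start with (1). If $a_{12}<\min(a_{11},a_{22})$, then $A$ is positive definite, and Lemmas 3.2 and 5.2 exclude a kink. If $a_{12}$ lies between $a_{11}$ and $a_{22}$, then $q$ is constant or injective on $[0,1]$. In either case, (5.1) excludes a kink.

From now on, let $a_{12}>\max(a_{11},a_{22})$. Then $q(\theta)=q_0-\ell(\theta-\theta_0)^2$, where
$$\ell=2a_{12}-a_{11}-a_{22}>0,\qquad\theta_0=\frac{a_{12}-a_{11}}\ell\in(0,1),\qquad q_0=\frac{a_{12}^2-a_{11}a_{22}}\ell.$$
By (5.1), $\theta$ is not constant on any interval. So there is a unique $\eta_0$ with $\theta_-(\eta_0)\le\theta_0\le\theta_+(\eta_0)$. Since $q(\theta_-)=q(\theta_+)$, a kink can only occur at $\eta_0$.

For $\eta>\eta_0$, set
$$X:=\theta-\theta_0=\sqrt{(q_0-\Lambda)/\ell}>0,\qquad Y:=\sigma-\theta_0.$$
Both functions are continuously differentiable there, and (5.1) gives
$$X'=\frac{\Lambda\,(X-Y)}{2\ell X},\qquad Y'=\sigma(1-\sigma).\tag{5.2}$$

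To prove (2), suppose that there is no kink. Then $X(\eta_0+)=0$, and $\Lambda$ is differentiable with a maximum at $\eta_0$. By (5.1), this forces $Y(\eta_0)=0$. Taking $Y>0$ as the variable and setting $r=X/Y>0$, we obtain
$$\frac{dX}{dY}=c\Big(1-\frac1r\Big),\qquad c:=\frac\Lambda{2\ell\sigma(1-\sigma)}.$$
As $Y\downarrow0$, the function $c$ converges to $c_0=q_0/(2\ell\theta_0(1-\theta_0))$. Condition (1.4) says exactly that $c_0<4$.

Since $dX/dY\le c$ and $X\to0$, the ratio $r$ stays bounded as $Y\downarrow0$. On the other hand, there is $\delta>0$ such that for small $Y$,
$$Y\frac{dr}{dY}=c-\frac cr-r\le c-2\sqrt c\le-\delta.$$
This forces $r\to\infty$ as $Y\downarrow0$, a contradiction.

It remains to prove (3). Let $a_{11}=a_{22}$. Then $\theta_0=\frac12$, and $\eta_0=0$ by symmetry. Condition (1.4) reads $a_{12}>\frac97a_{11}$, in which case there is a kink by (2).

Let $a_{11}<a_{12}\le\frac97a_{11}$. The second inequality is equivalent to $q_0\ge2\ell$. Suppose that there is a kink, and consider $D:=X-2Y$ on $(0,\infty)$. We have $D(0+)>0$, while $D\to-\frac12$ as $\eta\to\infty$. At the first zero of $D$, we must therefore have $D'\le0$. But at this point $X=2Y>0$, and (5.2) gives
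$$D'=\frac{q_0-4\ell Y^2}{4\ell}-2\Big(\frac14-Y^2\Big)\ge Y^2>0.$$
This contradiction shows that there is no kink. The case $a_{12}\le a_{11}$ is covered by (1), and the statement on analyticity is Lemma 3.2. ∎

## References

[1] S. E. Aguilar-Gutierrez, R. N. Das, J. Erdmenger and Z.-Y. Xian. Probing the chaos to integrability transition in double-scaled SYK. arXiv:2601.09801.

[2] M. Berkooz, N. Brukner, Y. Jia and O. Mamroud. From chaos to integrability in double scaled SYK via a chord path integral. *Phys. Rev. Lett.* 133 (2024). arXiv:2403.01950.

[3] M. Berkooz, N. Brukner, Y. Jia and O. Mamroud. A path integral for chord diagrams and chaotic-integrable transitions in double scaled SYK. *Phys. Rev. D* 110 (2024). arXiv:2403.05980.

[4] M. Berkooz, M. Isachenkov, V. Narovlansky and G. Torrents. Towards a full solution of the large $N$ double-scaled SYK model. *JHEP* 03 (2019), 079.

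[5] M. Berkooz and O. Mamroud. A cordial introduction to double scaled SYK. arXiv:2407.09396.

[6] M. Bożejko and R. Speicher. Completely positive maps on Coxeter groups, deformed commutation relations, and operator spaces. *Math. Ann.* 300 (1994), 97–120.

[7] H. Dai, Y.-G. Chen, L.-G. Qin and L.-J. Tian. Flavor symmetry breaking and the fate of the first-order chaos-integrability transition in multi-flavor double-scaled SYK. arXiv:2611.37620.

[8] A. Dembo and O. Zeitouni. *Large Deviations Techniques and Applications.* Second edition, Springer, 1998.

[9] L. Erdős and D. Schröder. Phase transition in the density of states of quantum spin glasses. *Math. Phys. Anal. Geom.* 17 (2014), 441–464.

[10] J. Fröhlich, R. Israel, E. H. Lieb and B. Simon. Phase transitions and reflection positivity. I. *Comm. Math. Phys.* 62 (1978), 1–34.

[11] D. Gamarnik, F. Pernice, A. Schmidhuber and A. Zlokapa. The free energy limit of the SYK model at high temperature. arXiv:2605.02768.

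[12] Y. He. Free energy and spectral edge of the SYK model. arXiv:2607.18998.

[13] M. Junge and Q. Zeng. Ultraproduct methods for mixed $q$-Gaussian algebras. arXiv:1505.07852.

[14] J. Kim, I. R. Klebanov, G. Tarnopolsky and W. Zhao. Symmetry breaking in coupled SYK or tensor models. *Phys. Rev. X* 9 (2019), 021043.

[15] C. Léonard. Large deviations for Poisson random measures and processes with independent increments. *Stochastic Process. Appl.* 85 (2000), 93–121.

[16] J. Maldacena and X.-L. Qi. Eternal traversable wormhole. arXiv:1804.00491.

[17] J. Maldacena and D. Stanford. Remarks on the Sachdev–Ye–Kitaev model. *Phys. Rev. D* 94 (2016), 106002.

[18] J.-C. Mourrat. Hamilton–Jacobi equations for mean-field disordered systems. *Ann. H. Lebesgue* 4 (2021), 453–484.

[19] The signature of the crossing matrix controls the chaos-integrability transition in multi-species double-scaled SYK. Preprint, arXiv:2612.15385.
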